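\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Operators without hypercyclic subspaces]{Topological classification of hypercyclic operators without hypercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a hypercyclic operator $T$ on a complex Hilbert space has no hypercyclic subspace if and only if it is topologically conjugate to the power $(2B)^d$ of Rolewicz's operator on $l^2$, where $d=\dim\ker T$. Such operators are thus classified by a single integer. On Fr\'echet spaces defined by Hilbertian norms, and for weighted shifts on Fr\'echet spaces with a continuous norm and an unconditional basis, we show that a hypercyclic operator is conjugate to some $(2B)^d$ exactly when it satisfies Menet's criterion for having no hypercyclic subspace. We also prove that, on arbitrary complex Banach spaces, the existence of a hypercyclic subspace is preserved by non-linear conjugacies.
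\end{abstract}
\maketitle

\section*{Introduction}

Let $T$ be a continuous linear operator on a non-zero Fr\'echet space $X$ over $\mathbb K=\mathbb R$ or $\mathbb C$. A vector with a dense orbit is called hypercyclic, and so is $T$ when such a vector exists. A hypercyclic subspace is a closed subspace of infinite dimension whose non-zero elements are all hypercyclic. The first hypercyclic operators found on a Banach space were the multiples $\lambda B$, $|\lambda|>1$, of the backward shift $B(x_0,x_1,\dots)=(x_1,x_2,\dots)$ (see \cite{Rolewicz}). They were also the first ones shown to have no hypercyclic subspace (see \cite{Montes}). We prove here that on Hilbert spaces, up to a continuous change of variables, $2B$ and its powers are the only examples of this phenomenon.

On complex Banach spaces, the existence of a hypercyclic subspace is decided by the essential spectrum. Gonz\'alez, Le\'on and Montes proved this for weakly mixing operators, and Barbosa has recently removed that assumption.

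\begin{theorem}[\cite{Gonzalez}, {\cite[Theorem 1]{Barbosa}}]\label{thm GLM}
A hypercyclic operator on a complex Banach space has a hypercyclic subspace if and only if its essential spectrum meets the closed unit disk.
\end{theorem}

On Fr\'echet spaces, Menet \cite{Menet}, building on work of Le\'on and M\"uller \cite{Leon}, replaced the spectral condition by an inequality, to which we give a name.

\begin{definition}\label{def exp}
An operator $T$ on a Fr\'echet space $X$ is \emph{essentially expanding} if there is a continuous norm $p$ on $X$ with the following property: for every continuous seminorm $q$, there are $n\ge1$ and a closed subspace $E$ of finite codimension such that
\[q(x)\le p(T^nx)\quad\text{for all }x\in E.\]
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2 and Corollary 2.3]{Menet}}]\label{thm Menet}
Let $T$ be an operator on a Fr\'echet space $X$ with a continuous norm.
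\begin{enumerate}[\upshape (1)]
\item If $T$ is essentially expanding, then it has no hypercyclic subspace.
\item Let $(q_j)$ be a sequence of seminorms defining the topology of $X$, and fix an index $J$. Suppose that for every $j$ there are $c>1$, $n\ge1$ and a subspace of finite codimension on which $\max_{1\le k\le n}q_J(T^kx)\ge c\,q_j(x)$. Then $T$ is essentially expanding.
\end{enumerate}
\end{theorem}

These criteria allow one to recognize operators without hypercyclic subspaces. We ask which dynamical systems such operators define. Two continuous maps $f:X\to X$ and $g:Y\to Y$ are \emph{topologically conjugate}, or simply \emph{conjugate}, if $h\circ f=g\circ h$ for some homeomorphism $h:X\to Y$, which need not be linear. Our main result is the following.

\begin{theorem}\label{thm Hilbert}
Let $T$ be a hypercyclic operator on a complex Hilbert space. Then exactly one of the following assertions holds:
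\begin{enumerate}[\upshape (1)]
\item $T$ has a hypercyclic subspace;
\item $d=\dim\ker T$ is finite and positive, and $T$ is topologically conjugate to $(2B)^d$ on $l^2$.
\end{enumerate}
In particular, two hypercyclic operators on complex Hilbert spaces, both without hypercyclic subspaces, are conjugate if and only if their kernels have the same dimension.
\end{theorem}

We deduce it from a statement which also covers nuclear spaces and weighted shifts.

\begin{theorem}\label{thm main}
Let $T$ be a hypercyclic operator on a real or complex Fr\'echet space $X$ with a continuous norm. Assume one of the following:
\begin{enumerate}
\item[\upshape (H)] the topology of $X$ is defined by Hilbertian seminorms;
\item[\upshape (W)] $X$ has an unconditional basis $(e_n)_{n\ge0}$ such that $Te_0=0$ and $Te_n=w_ne_{n-1}$ for $n\ge1$, with non-zero scalars $w_n$.
\end{enumerate}
Then $T$ is essentially expanding if and only if it is topologically conjugate to $(2B)^d$ on $l^2(\mathbb K)$ for some $d\ge1$. In that case $d=\dim\ker T$.
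\end{theorem}

For instance, the operator $f(z)\mapsto f'(2z)$ on the space of entire functions is conjugate to $2B$ on $l^2$, whereas the differentiation operator is not.

The topological classification of linear maps in finite dimension was studied by Kuiper and Robbin \cite{Kuiper}. In infinite dimension, the closest earlier result that we know is due to Hou, Liao and Cao \cite{Hou}. They classified the shifts with a constant weight on $l^p$ and showed in particular that $2B$ and $4B$ are conjugate. Diagonal operators are considered in \cite{Xin}. In Theorem \ref{thm Hilbert}, no assumption is made on the form of the operator.

In the first section, we characterize essential expansion without reference to the linear structure. It follows that having a hypercyclic subspace is a conjugacy invariant on complex Banach spaces.

The second section is the core of the proof. We consider shifts on projective limits of Banach sequence spaces and show that their conjugacy class does not depend on the linking maps. By choosing nuclear linking maps, we then see that it does not depend on the Banach spaces either. The idea of changing the linking maps without changing the topological type of the limit goes back to Brown \cite{Brown}, and Lemma \ref{lem bounded} is the usual contraction argument from the Grobman--Hartman theorem (see \cite{Pugh}). The additional tool is a Lipschitz truncation which commutes with the shift.

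In the third section, we represent the operators of Theorem \ref{thm main} as shifts of this kind and prove the two theorems. The fourth section contains applications to weighted shifts on K\"othe spaces and to functions of the backward shift.

\section{A topological criterion for having no hypercyclic subspace}

The following notion is a time-reversed variant of the admissibility condition used in Conley index theory (see \cite{Rybakowski}).

\begin{definition}
Let $f$ be a continuous self-map of a metrizable space. A set $U$ is \emph{admissible} for $f$ if every sequence $(x_k)$ such that $f^j(x_k)\in U$ for $0\le j\le k$ has a convergent subsequence.
\end{definition}

\begin{theorem}\label{thm adm}
An operator $T$ on a Fr\'echet space $X$ with a continuous norm is essentially expanding if and only if $0$ has an admissible neighbourhood. Moreover, if $p$ is as in Definition \ref{def exp}, then $\{p\le1\}$ is admissible and the norms
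\[p_m(x)=\max_{0\le k\le m}p(T^kx),\quad m\ge0,\]
define the topology of $X$.
\end{theorem}
\begin{proof}
Let $p$ be as in Definition \ref{def exp}. Let $G\subset X'$ be the space of the functionals which are $p_m$-continuous for some $m$. We first show that $G=X'$. As $p$ is a norm, $G$ is weak$^*$ dense. By the Krein--\v{S}mulian theorem \cite[IV.6.4]{Schaefer}, it is enough to check that $G\cap V$ is weak$^*$ closed whenever $V=\{\xi\in X':|\xi|\le q\}$ for a continuous seminorm $q$. Take $n$ and $E$ for this $q$. The set $W=\{\xi\in X':|\xi|\le p_n\}$ is weak$^*$ compact and contained in $G$, and the Hahn--Banach theorem gives $V\subset W+E^\perp$. Hence
\[G\cap V=V\cap\big(W+(G\cap E^\perp)\big),\]
and this set is weak$^*$ closed because $E^\perp$ is finite-dimensional.

Now let $q$ be a continuous seminorm and $\varepsilon>0$. Take $n$ and $E$ for $q/\varepsilon$, and let $Q$ be a continuous projection of finite rank with kernel $E$. Since $G=X'$, there is $m\ge n$ such that $Q:(X,p_m)\to X$ is continuous. For every $x\in X$,
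\[q(x)\le\varepsilon p_m(x-Qx)+q(Qx)\le\varepsilon p_m(x)+(\varepsilon p_m+q)(Qx).\]
Thus $q$ is $p_m$-continuous, and the norms $p_m$ define the topology. Moreover, $Q$ maps $U_m=\{p_m\le1\}$ to a bounded subset of a finite-dimensional space. Applying the inequality to differences, we can therefore cover $U_m$ by finitely many sets of $q$-diameter at most $3\varepsilon$. If $x_k\in U_k$ for all $k$, then $x_k\in U_m$ for $k\ge m$. As $q$ and $\varepsilon$ are arbitrary, $(x_k)$ is precompact. So $\{p\le1\}$ is admissible.

Conversely, suppose that $\{p\le1\}$ is admissible for some continuous norm $p$. By Theorem \ref{thm Menet}, it suffices to find, for each continuous norm $q\ge p$, an integer $n$ and a subspace of finite codimension on which $\max_{1\le k\le n}p(T^kx)\ge2q(x)$. If this is impossible, we can choose recursively $x_n\in\bigcap_{i<n}\ker\xi_i$ and $\xi_n\in X'$ with
\[q(x_n)=\xi_n(x_n)=\tfrac12,\qquad|\xi_n|\le q,\qquad\max_{1\le k\le n}p(T^kx_n)<1.\]
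Then $p(T^kx_n)\le1$ for $0\le k\le n$, while $q(x_n-x_i)\ge\frac12$ for $i<n$. This contradicts admissibility.
\end{proof}

\begin{cor}\label{cor inv}
Let $T_1$ and $T_2$ be conjugate operators on Fr\'echet spaces with a continuous norm. If $T_1$ is essentially expanding, then so is $T_2$.
\end{cor}
\begin{proof}
If $h\circ T_1=T_2\circ h$, then $h(0)$ is fixed by $T_2$. So $h-h(0)$ is a conjugacy which sends $0$ to $0$, and it preserves admissible neighbourhoods of $0$.
\end{proof}

\begin{cor}\label{cor Banach}
A hypercyclic operator on a complex Banach space has no hypercyclic subspace if and only if it is essentially expanding. Consequently, if two operators on complex Banach spaces are topologically conjugate and one of them has a hypercyclic subspace, then so does the other.
\end{cor}
\begin{proof}
The first assertion is a known reformulation of Theorems \ref{thm GLM} and \ref{thm Menet}. Indeed, if $T$ has no hypercyclic subspace, then its class in the Calkin algebra has an inverse of spectral radius less than $1$. Given $c>0$, we can thus write $RT^n=I+K$ for some $n\ge1$, with $\|R\|\le1/(2c)$ and $K$ compact. On a closed subspace of finite codimension we have $\|Kx\|\le\|x\|/2$, and hence $\|T^nx\|\ge c\|x\|$. The second assertion follows from Corollary \ref{cor inv}, since conjugacies preserve dense orbits.
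\end{proof}

\section{Shifts on projective limits of sequence spaces}

In this section the scalars are real and an integer $d\ge1$ is fixed. Let $(u_n)_{n\ge0}$ be the unit sequences, $F_n=\operatorname{span}\{u_k:k<n\}$ and $F=\bigcup_nF_n$. For a sequence $z=(z_n)_{n\ge0}$, we write $z_{\ge n}$ for the sequence obtained by replacing $z_0,\dots,z_{n-1}$ by zero, and $z_{>n}=z_{\ge n+1}$. We put $D=B^d$.

\begin{definition}
A \emph{tower of step $d$} is a family $(E_s,\|\cdot\|_s)_{s\in\mathbb Z}$ of Banach sequence spaces, in each of which $(u_n)$ is a normalized $1$-unconditional basis, such that $DE_s\subset E_{s+1}$ and
\begin{equation}\label{eq tower}
\|Dz\|_{s+1}=\|z_{\ge d}\|_s\quad\text{for }z\in E_s.
\end{equation}
A family $\varphi=(\varphi_s)$ of continuous maps $\varphi_s:E_s\to E_{s+1}$ is \emph{equivariant} if $D\varphi_s=\varphi_{s+1}D$ for all $s$. A \emph{link} is an equivariant family $J=(J_s)$ of linear maps such that
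\[\|J\|:=\sup_s\|J_s\|<1\quad\text{and}\quad J_su_n\in(0,\infty)u_n+F_n\ \text{ for all }s,n.\]
\end{definition}

To an equivariant family $\varphi$ we associate the projective limit
\[L(\varphi)=\Big\{(z^s)_{s\in\mathbb Z}\in\prod_sE_s:\ z^{s+1}=\varphi_s(z^s)\text{ for all }s\Big\},\]
with the product topology. The formula $(\sigma z)^{s+1}=Dz^s$ defines a continuous self-map $\sigma$ of $L(\varphi)$.

\begin{theorem}\label{thm tower}
All the systems $(L(J),\sigma)$, where $J$ is a link on a tower of step $d$, are topologically conjugate to each other.
\end{theorem}

We shall compare two links through a non-linear family which agrees with the first near $0$ and stays at a bounded distance from the second. The usual radial truncation does not commute with $D$, so we use the following one.

\begin{lemma}\label{lem trunc}
On every tower there are maps $C_s:E_s\to E_s$ such that
\begin{enumerate}[\upshape (a)]
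\item $C_s(z)_n$ depends only on $z_{\ge n}$, has a partial derivative in $(0,1]$ with respect to $z_n$, and equals $z_n$ if $\|z_{\ge n}\|_s\le1$;
\item $DC_s=C_{s+1}D$;
\item $\|C_s(z)\|_s\le2$ for all $z$;
\item $\|C_s(z)-C_s(z')\|_s\le5\|z-z'\|_s$ for all $z,z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi(r)=\min(1,e^{1-r})$ and
\[C_s(z)_n=\int_0^{z_n}\chi\big(\|tu_n+z_{>n}\|_s\big)\,dt.\]
Property (a) is clear and shows that $z-C_s(z)\in F$. Property (b) follows from \eqref{eq tower}. In the rest of the proof we omit the index $s$.

For $r\ge1$, let $R_r(z)$ be defined like $C(z)$, with the indicator function of $[0,r]$ in place of $\chi$. If $\|z\|\le r$, then $R_r(z)=z$. Otherwise, let $n$ be the largest index with $\|z_{\ge n}\|>r$. Then $R_r(z)=tu_n+z_{>n}$, where $t$ is the last point of the segment from $0$ to $z_n$ at which $\|tu_n+z_{>n}\|\le r$. In both cases $\|R_r(z)\|\le r$. By Fubini's theorem,
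\[C(z)=\int_1^\infty R_r(z)e^{1-r}\,dr,\]
where the integrand stays in a finite-dimensional space. Hence $\|C(z)\|\le\int_1^\infty re^{1-r}\,dr=2$.

To prove (d), put $\delta=\|z-z'\|$ and fix $n$. Let $a(t)$ and $b(t)$ be the integrands defining $C(z)_n$ and $C(z')_n$. Since $\log\chi$ is $1$-Lipschitz, we have $|a-b|\le\delta(a+b)$. We use this estimate on the common part of the segments from $0$ to $z_n$ and from $0$ to $z_n'$, and the bound $\chi\le1$ on the remaining parts. This gives
\[|C(z)_n-C(z')_n|\le|z_n-z_n'|+\delta\big(|C(z)_n|+|C(z')_n|\big).\]
By unconditionality and (c), $\|C(z)-C(z')\|\le\delta+4\delta$.
\end{proof}

\begin{lemma}\label{lem bounded}
Let $\varphi$ and $\psi$ be equivariant families of $\kappa$-Lipschitz maps on a tower, with $\kappa<1$. If $b=\sup_s\sup_{z\in E_s}\|\varphi_s(z)-\psi_s(z)\|_{s+1}$ is finite, then $(L(\varphi),\sigma)$ and $(L(\psi),\sigma)$ are conjugate.
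\end{lemma}
\begin{proof}
For $z\in L(\varphi)$, put
\[h(z)^s=\lim_{r\to-\infty}\psi_{s-1}\circ\dots\circ\psi_r(z^r).\]
The terms with indices $r$ and $r-1$ differ by at most $b\kappa^{s-r}$. The limit is thus uniform in $z$, so that $h$ is a continuous map into $L(\psi)$, and $\sup_s\|h(z)^s-z^s\|_s\le b/(1-\kappa)$.

If $x,y\in L(\psi)$ satisfy $\sup_s\|x^s-y^s\|_s<\infty$, then $x=y$, because $\|x^s-y^s\|_s\le\kappa^{s-r}\|x^r-y^r\|_r$ for all $r\le s$. So $h(z)$ is the only element of $L(\psi)$ at a bounded distance from $z$. Consequently, the map obtained by exchanging $\varphi$ and $\psi$ is the inverse of $h$. By \eqref{eq tower}, $\sigma$ preserves the relation of being at a bounded distance, and therefore $h\sigma=\sigma h$.
\end{proof}

\begin{lemma}\label{lem germ}
Let $J$ and $J'$ be links on the same tower such that $\kappa=\|J'\|+5\|J-J'\|<1$, and let
\[\varphi_s=J_s'+(J_s-J_s')C_s=J_sC_s+J_s'(I-C_s).\]
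Then $\varphi$ is an equivariant family of $\kappa$-Lipschitz maps, and $(L(\varphi),\sigma)$ is conjugate to $(L(J),\sigma)$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lem trunc}. The map $J_s$ restricts to a bijection of each $F_n$, and thus of $F$. We denote by $J_s^{-1}$ the inverse of its restriction to $F$. Since $z-C_s(z)\in F$, we can write $\varphi_s=J_sg_s$, where
\[g_s(z)=C_s(z)+J_s^{-1}J_s'\big(z-C_s(z)\big).\]

We claim that $g_s$ is a homeomorphism of $E_s$. The open sets $\Omega_n=\{z:\|z_{\ge n}\|_s<1\}$ increase to $E_s$. On $\Omega_n$ we have $z-C_s(z)\in F_n$, so $g_s$ is continuous there and leaves $z_{\ge n}$ unchanged. For $m<n$,
\[g_s(z)_m=C_s(z)_m+\alpha_m\big(z_m-C_s(z)_m\big)+\gamma_m(z_{>m}),\]
where $\alpha_m>0$ is a diagonal entry of $J_s^{-1}J_s'$ and $\gamma_m$ is continuous. The derivative of this expression with respect to $z_m$ is at least $\min(1,\alpha_m)$. Given $v\in\Omega_n$, we can therefore solve $g_s(z)=v$ in $\Omega_n$ successively for $z_{n-1},\dots,z_0$, and the solution is unique and continuous in $v$. So $g_s$ is a homeomorphism of each $\Omega_n$, which proves the claim. We note that $g_s$ is the identity on the unit ball and that
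\begin{equation}\label{eq local}
g_s^{\pm1}(z)-z\in F_n\quad\text{for }z\in\Omega_n.
\end{equation}

Say that $z\in L(\varphi)$ and $x\in L(J)$ are \emph{associated} if $x^s-z^s\in F$ for all $s$ and $x^s=z^s$ for all large $s$. Both $J_s$ and $\varphi_s=J_sg_s$ are injective on every coset of $F$. By downward induction on $s$, an element of either space has at most one associate.

Let $z\in L(\varphi)$. Since $\|z^{s+1}\|_{s+1}\le\kappa\|z^s\|_s$, there is $r$ with $\|z^r\|_r<1$, and then $z^{s+1}=J_sz^s$ for $s\ge r$. Put $x^s=z^s$ for $s\ge r$, and define recursively for $s<r$
\begin{equation}\label{eq rec}
x^s=g_s(z^s)+J_s^{-1}(x^{s+1}-z^{s+1}).
\end{equation}
Then $x^s-z^s\in F$ and $J_sx^s=x^{s+1}$, so $x$ is associated with $z$. Conversely, given $x\in L(J)$, we choose $r$ with $\|x^r\|_r<1$, put $z^s=x^s$ for $s\ge r$, and solve \eqref{eq rec} for $z^s$ when $s<r$. This gives an element of $L(\varphi)$ associated with $x$.

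Association is thus a bijection. In both constructions, the same $r$ can be used throughout a neighbourhood of the given point. By \eqref{eq local} and downward induction, for each $s$ there is a neighbourhood on which the constructed $s$-th term is continuous and $x^s-z^s$ stays in a fixed $F_n$; here we use that $J_s^{-1}$ is continuous on each $F_n$. Hence the bijection is a homeomorphism. It commutes with $\sigma$, because $DF\subset F$ implies that $\sigma$ preserves association.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tower}]
Let $J$ and $J'$ be links on the same tower. If $\|J'\|+5\|J-J'\|<1$, then the family $\varphi$ of Lemma \ref{lem germ} satisfies $\|\varphi_s(z)-J_s'z\|_{s+1}\le2\|J-J'\|$. By Lemmas \ref{lem bounded} and \ref{lem germ}, the systems $(L(J),\sigma)$ and $(L(J'),\sigma)$ are conjugate. In general, the families $(1-t)J+tJ'$, $0\le t\le1$, are links of norm at most $\max(\|J\|,\|J'\|)<1$, and we pass from $J$ to $J'$ in finitely many such steps.

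It remains to compare different towers. Put $\varepsilon_k=2^{-|k|-2}$ for $k\in\mathbb Z$, and $(J^0_sz)_n=\varepsilon_{n+ds}z_n$. We have $DJ_s^0=J_{s+1}^0D$. On any tower, $J_s^0$ maps $l^\infty$ into $E_{s+1}$, and
\[\|J_s^0z\|_{s+1}\le\tfrac34\|z\|_\infty\quad(z\in l^\infty),\qquad\|z\|_\infty\le\|z\|_s\quad(z\in E_s).\]
So $J^0$ is a link. These inequalities also show that $L(J^0)$ consists of all families $(z^s)$ of bounded sequences with $z^{s+1}=J_s^0z^s$, and that its topology is given by the norms $\|z^s\|_\infty$. The system $(L(J^0),\sigma)$ is therefore the same for all towers of step $d$.
\end{proof}

\section{Classification of essentially expanding hypercyclic operators}

In the next three statements, $T$ is an essentially expanding hypercyclic operator on $X$ which satisfies (H) or (W), and $p$ and $p_m$ are as in Theorem \ref{thm adm}.

\begin{lemma}\label{lem onto}
The kernel of $T$ is finite-dimensional, and $T$ has a continuous linear right inverse $S$.
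\end{lemma}
\begin{proof}
By admissibility, $\{p\le1\}\cap\ker T$ is compact. So $\ker T$ is finite-dimensional and has a closed complement $X_0$. Let $x_k\in X_0$ and $Tx_k\to0$. If $p(x_k)\not\to0$, then after normalizing and passing to a subsequence we may assume that $p(x_k)=1$, $p_k(x_k)\le1$ and $Tx_k\to0$. Admissibility gives a limit point $x\in X_0\cap\ker T$ with $p(x)=1$, which is absurd. Hence $p(x_k)\to0$, so $p_m(x_k)\to0$ for every $m$, and $x_k\to0$. Thus $T|_{X_0}$ is an isomorphism onto a closed subspace. This subspace is $TX$, which is dense since $T$ is hypercyclic.
\end{proof}

In case (W) we take $X_0=\overline{\operatorname{span}}\{e_n:n\ge1\}$, so that $S$ is a weighted forward shift.

We call a continuous norm \emph{regular} if, in case (H), it comes from a scalar product and, in case (W), it is a non-decreasing function of the moduli of the coordinates. In both cases every continuous seminorm is dominated by a regular norm, so we may suppose that $p$ is regular.

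\begin{lemma}\label{lem norms}
There are $0<\theta<1$ and regular norms $\|\cdot\|_s$, $s\in\mathbb Z$, which define the topology of $X$ and satisfy, for all $s$ and $y$,
\begin{equation}\label{eq norms}
\|y\|_{s+1}=\inf\{\|x\|_s:Tx=y\}\quad\text{and}\quad\|y\|_{s+1}\le\theta\|y\|_s.
\end{equation}
\end{lemma}
\begin{proof}
Choose $m$ such that $p\circ S$ is $p_m$-continuous, and put $q(x)^2=\sum_{k=0}^mp(T^kx)^2$. Then $q$ is a regular norm and $q\ge p$. Since $q(Sx)^2\le p(Sx)^2+q(x)^2$, the map $S$ is bounded on $(X,q)$. The numbers
\[\beta_n=\sup_{q(y)\le1}\inf\{q(x):T^nx=y\}\]
are thus finite.

\emph{Step 1: $\beta_n\to0$.} Let $\varepsilon=1/12$. Take $n_0$ and $E$ as in Definition \ref{def exp} for $q/\varepsilon$. We have $q(S^{n_0}v)\le\varepsilon q(v)$ whenever $S^{n_0}v\in E$. This inequality extends to the $q$-closure $M$ of the space of such vectors $v$, and $M$ has finite codimension. By compactness in $(X,q)/M$, there is a finite set $A\subset\{q\le1\}$ such that every $y$ with $q(y)\le1$ satisfies $q(y-a-v)<\varepsilon$ for some $a\in A$ and $v\in M$. In particular, $q(v)\le3$. By hypercyclicity, each $a\in A$ can be written $a=T^{k_a}z_a+z_a'$ with $q(z_a)<\varepsilon$ and $q(z_a')<\varepsilon$. Then
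\[y=(y-a-v+z_a')+T^{k_a}z_a+T^{n_0}S^{n_0}v.\]
So there is $N\ge1$ such that every $y$ with $q(y)\le1$ is of the form $\sum_{k=0}^NT^ky_k$ with $\sum_kq(y_k)\le6\varepsilon=\frac12$. For $n\ge N$, taking preimages of $y_k$ under $T^{n-k}$ yields $\beta_n\le\frac12\max_{0\le k\le N}\beta_{n-k}$. Hence $\beta_n\le\frac12\max_{1\le k\le N}\beta_{n-k}$, and $\beta_n\to0$.

\emph{Step 2: the norms with $s\ge0$.} Fix $l$ with $\beta_l<\frac12$. Every $y$ can be written $y=T^lx$ with $q(x)\le q(y)/2$. For $0\le k\le l$ we have $T^kx=S^{l-k}y+T^k(x-S^ly)$, and $x-S^ly$ belongs to the finite-dimensional space $\ker T^l$. Hence $q(T^kx)\le Kq(y)$, with $K$ independent of $y$. Iterating, we obtain a backward orbit of $y$, that is, a sequence with $x_0=y$ and $Tx_{k+1}=x_k$, such that $q(x_k)\le2K2^{-k/l}q(y)$.

Fix $1<\rho<2^{1/l}$ and put
\[\|y\|_0^2=\inf\Big\{\sum_{k\ge0}\rho^{2k}q(x_k)^2:\ (x_k)\text{ is a backward orbit of }y\Big\}.\]
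This norm is equivalent to $q$, and $\|\cdot\|_0\ge q$. For $s\ge1$, let $\|y\|_s=\inf\{\|x\|_0:T^sx=y\}$, which is a norm because $\ker T^s$ is finite-dimensional. All these norms are regular. Indeed, in case (H) they are quotients of Hilbertian norms, and in case (W) the infima are attained at $x_k=S^ky$ and $x=S^sy$. Separating the term $k=0$ in the sum, we find $\|y\|_0^2=q(y)^2+\rho^2\|y\|_1^2$. So $\|\cdot\|_1\le\rho^{-1}\|\cdot\|_0$, and by induction \eqref{eq norms} holds for $s\ge0$ with any $\theta\in(\rho^{-1},1)$. We fix such a $\theta$.

\emph{Step 3: the norms with $s<0$.} Let $P$ be the $\|\cdot\|_0$-orthogonal projection onto $\ker T$ in case (H), and the coordinate projection onto $\ker T$ in case (W). Then $\|x-Px\|_0=\|Tx\|_1\le\rho^{-1}\|Tx\|_0$. With $c=(\theta^2-\rho^{-2})^{-1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq CS}
\|x\|_0^2\le\big(\rho^{-1}\|Tx\|_0+\|Px\|_0\big)^2\le\theta^2\big(\|Tx\|_0^2+c\|Px\|_0^2\big).
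\end{equation}
For $s\le0$, we define recursively regular norms by
\[\|x\|_{s-1}^2=\|Tx\|_s^2+c\,\theta^{2s}\|Px\|_0^2.\]
The equality in \eqref{eq norms} holds because every $y$ has a preimage in $\ker P$. The inequality is \eqref{eq CS} for $s=-1$, and follows by downward induction for $s<-1$. Finally, $\|x\|_{-k}\ge\|T^kx\|_0\ge p(T^kx)$ for $k\ge0$, so these norms define the topology by Theorem \ref{thm adm}.
\end{proof}

\begin{prop}\label{prop repr}
The integer $d=\dim_{\mathbb R}\ker T$ is positive, and $T$ is conjugate to $(L(J),\sigma)$ for some link $J$ on a tower of step $d$.
\end{prop}
\begin{proof}
By \eqref{eq norms}, the $\|\cdot\|_s$-distance from $x$ to $\ker T^n$ equals $\|T^nx\|_{s+n}\le\|T^nx\|_s$. Every hypercyclic vector thus lies in the closure of $\bigcup_n\ker T^n$. So this union is dense, and $d\ge1$.

We now regard $X$ as a real space. Let $f_0,\dots,f_{d-1}$ be a basis of $\ker T$; in case (W) we take $e_0$ if $\mathbb K=\mathbb R$ and $e_0,ie_0$ if $\mathbb K=\mathbb C$. Put $f_{n+d}=Sf_n$. Then $f_0,\dots,f_{kd-1}$ is a basis of $\ker T^k$ for every $k$. In case (W), let $e_n^s=f_n/\|f_n\|_s$. In case (H), let $(e^s_n)_n$ be the Gram--Schmidt orthonormalization of $(f_n)$ for the real scalar product of $\|\cdot\|_s$. In both cases $(e_n^s)_n$ is a normalized $1$-unconditional basis of the completion $E_s$ of $(X,\|\cdot\|_s)$, and
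\begin{equation}\label{eq triang}
e_n^s\in(0,\infty)f_n+\operatorname{span}\{f_k:k<n\}.
\end{equation}

By \eqref{eq norms}, $T$ vanishes on $e_0^s,\dots,e^s_{d-1}$ and is an isometry from $\|\cdot\|_s$ to $\|\cdot\|_{s+1}$ on the span of the other basis vectors. It follows that $Te^s_{n+d}=e_n^{s+1}$. This is immediate in case (W), and in case (H) it comes from the uniqueness of an orthonormal sequence satisfying \eqref{eq triang}. We identify $E_s$ with a sequence space by means of its basis. Then $T$ extends to $D:E_s\to E_{s+1}$, and \eqref{eq tower} holds.

The identity of $X$ extends to maps $J_s:E_s\to E_{s+1}$ of norm at most $\theta$. They are triangular with a positive diagonal by \eqref{eq triang}, and $DJ_s=J_{s+1}D$ since both sides extend $T$. So $J$ is a link. As $X$ is complete and the norms $\|\cdot\|_s$ define its topology, the canonical map $X\to L(J)$ is an isomorphism. It carries $T$ to $\sigma$.
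\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
For $d\ge1$, the operator $(2B)^d$ on $l^2(\mathbb K)$ is hypercyclic, essentially expanding and satisfies (H), and its kernel has dimension $d$ over $\mathbb K$. Suppose that $T$ is essentially expanding, and let $d=\dim_{\mathbb K}\ker T$. Proposition \ref{prop repr} represents $T$ and $(2B)^d$ on towers of the same step, so they are conjugate by Theorem \ref{thm tower}.

Conversely, if $T$ is conjugate to $(2B)^d$, then it is essentially expanding by Corollary \ref{cor inv}. A conjugacy fixing $0$ maps $\ker T$ homeomorphically onto $\ker(2B)^d$, and $d=\dim\ker T$ by invariance of dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Hilbert}]
Combine Corollary \ref{cor Banach} with case (H) of Theorem \ref{thm main}.
\end{proof}

\begin{remark}
On an arbitrary complex Banach space, Corollary \ref{cor Banach} shows that the two assertions of Theorem \ref{thm Hilbert} exclude each other. We do not know whether one of them must always hold. Assumptions (H) and (W) serve to produce the unconditional bases used in Lemma \ref{lem trunc}.
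\end{remark}

\section{Weighted shifts and functions of the backward shift}

Let $A=(a_{j,k})_{j\ge1,k\ge0}$ satisfy $0<a_{j,k}\le a_{j+1,k}$. The K\"othe spaces $\lambda^p(A)$, $1\le p<\infty$, and $c_0(A)$ consist of the sequences $x$ such that $(a_{j,k}x_k)_k$ belongs to $l^p$, respectively to $c_0$, for every $j$. We write $q_j(x)$ for the norm of this sequence. The canonical basis $(e_k)$ is unconditional, and $B_w$ denotes the weighted shift of (W).

\begin{theorem}\label{thm Kothe}
A hypercyclic weighted shift $B_w$ on the real or complex space $\lambda^p(A)$ or $c_0(A)$ is topologically conjugate to $2B$ on $l^2(\mathbb K)$ if and only if there is $J\ge1$ such that
\begin{equation}\label{eq Kothe}
\sup_{n\ge1}\ \liminf_{k\to\infty}\ \frac{a_{J,k}\prod_{\nu=1}^n|w_{k+\nu}|}{a_{j,k+n}}>1\quad\text{for every }j\ge1.
\end{equation}
\end{theorem}
\begin{proof}
By Theorem \ref{thm main}, we have to show that \eqref{eq Kothe} is equivalent to essential expansion; we follow \cite[Proposition 3.1 and Theorem 4.1]{Menet}. The quotient in \eqref{eq Kothe} is $q_J(B_w^ne_{k+n})/q_j(e_{k+n})$. If \eqref{eq Kothe} holds, then for each $j$ there are $n$, $N$ and $c>1$ such that $q_J(B_w^nx)\ge c\,q_j(x)$ on $\overline{\operatorname{span}}\{e_k:k\ge N\}$, and Theorem \ref{thm Menet} applies.

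Conversely, if $B_w$ is essentially expanding, there is $J$ such that for each $j$ we have $q_J(B_w^nx)\ge2q_j(x)$ for some $n$ and all $x$ in some subspace $E$ of finite codimension. If this inequality failed for infinitely many $e_k$, it would fail for all their non-zero finite linear combinations, one of which lies in $E$. So the lower limit in \eqref{eq Kothe} is at least $2$ for this $n$.
\end{proof}

For a class of matrices which includes those of $l^p$, $c_0$, the space $H(\mathbb C)$ of entire functions and the space of rapidly decreasing sequences, Menet proved that a hypercyclic weighted shift has no hypercyclic subspace exactly when \eqref{eq Kothe} holds for some $J$ (see \cite[Theorems 4.1 and 4.3]{Menet}). His condition therefore describes a single conjugacy class.

\begin{cor}
On each of these spaces, a weighted shift is hypercyclic and has no hypercyclic subspace if and only if it is topologically conjugate to $2B$ on $l^2(\mathbb K)$.
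\end{cor}

\begin{cor}
Let $|\lambda|\ge1$ and $T_\lambda f(z)=f'(\lambda z)$ on $H(\mathbb C)$. Then $T_\lambda$ is topologically conjugate to $2B$ on the complex space $l^2$ if and only if $|\lambda|>1$.
\end{cor}
\begin{proof}
The operator $T_\lambda$ is hypercyclic (see \cite{Aron}). It is the shift with weights $w_k=k\lambda^{k-1}$ on the K\"othe space given by $a_{j,k}=j^k$. If $|\lambda|>1$, then \eqref{eq Kothe} holds with $J=1$, as we see by choosing $n$ with $|\lambda|^n>j$. If $|\lambda|=1$, then all the lower limits vanish for $j>J$.
\end{proof}

\begin{cor}
Let $\phi$ be holomorphic near the closed unit disk, with $|\phi|>1$ on the unit circle and with $d\ge1$ zeros in the disk, counted with multiplicity. Then the adjoint $M_\phi^*$ of the multiplication by $\phi$, on the Hardy space $H^2$ or on the Bergman space $A^2$, is topologically conjugate to $(2B)^d$ on $l^2$.
\end{cor}
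\begin{proof}
The image of the open disk under $\phi$ meets the unit circle, so $M_\phi^*$ is hypercyclic by a theorem of Godefroy and Shapiro \cite{Godefroy}. For $|\mu|\le1$, the function $\phi-\mu$ has no zero on the circle, so $M_\phi-\mu I$ is Fredholm. Moreover, $\dim\ker M_\phi^*=d$. Theorems \ref{thm GLM} and \ref{thm Hilbert} give the result.
\end{proof}

\begin{remark}
In contrast, the weighted shifts on $l^2$ which do have a hypercyclic subspace form continuum many conjugacy classes. For an infinite set $N$ of positive integers, let $W_n=2^{\operatorname{dist}(n,\mathbb Z\setminus I_N)}$, where $I_N=\bigcup_{k\in N}[4^k-k,4^k+k]$, and let $w_n=W_n/W_{n-1}$. For each $j$ we have $W_{4^k+j}\to\infty$ as $k\to\infty$ in $N$. Hence, for all non-empty open sets $U$ and $V$, the set $B_w^{4^k}U$ meets $V$ for all large $k\in N$. This property is preserved by conjugacies. It fails along every infinite set disjoint from $N$, because $(B_w^{4^k}x)_0=x_{4^k}$ for $k\notin N$. Two sets with an infinite symmetric difference thus give non-conjugate hypercyclic shifts. Their weights contain arbitrarily long runs of ones, so \eqref{eq Kothe} fails and they have hypercyclic subspaces.
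\end{remark}

\begin{thebibliography}{99}

\bibitem{Aron} R. Aron and D. Markose, \emph{On universal functions}, J. Korean Math. Soc. \textbf{41} (2004), 65--76.

\bibitem{Barbosa} A. Barbosa, \emph{On the criterion for hypercyclic subspaces}, arXiv:2612.05891.

\bibitem{Brown} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{Godefroy} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. \textbf{98} (1991), 229--269.

\bibitem{Gonzalez} M. Gonz\'alez, F. Le\'on-Saavedra and A. Montes-Rodr\'{\i}guez, \emph{Semi-Fredholm theory: hypercyclic and supercyclic subspaces}, Proc. London Math. Soc. (3) \textbf{81} (2000), 169--189.

\bibitem{Hou} B. Hou, G. Liao and Y. Cao, \emph{$2B_p$ and $4B_p$ are topologically conjugate}, arXiv:0903.4555.

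\bibitem{Kuiper} N. H. Kuiper and J. W. Robbin, \emph{Topological classification of linear endomorphisms}, Invent. Math. \textbf{19} (1973), 83--106.

\bibitem{Leon} F. Le\'on-Saavedra and V. M\"uller, \emph{Hypercyclic sequences of operators}, Studia Math. \textbf{175} (2006), 1--18.

\bibitem{Menet} Q. Menet, \emph{Hypercyclic subspaces and weighted shifts}, Adv. Math. \textbf{255} (2014), 305--337. Statements are numbered as in arXiv:1208.4963.

\bibitem{Montes} A. Montes-Rodr\'{\i}guez, \emph{Banach spaces of hypercyclic vectors}, Michigan Math. J. \textbf{43} (1996), 419--436.

\bibitem{Pugh} C. C. Pugh, \emph{On a theorem of P. Hartman}, Amer. J. Math. \textbf{91} (1969), 363--367.

\bibitem{Rolewicz} S. Rolewicz, \emph{On orbits of elements}, Studia Math. \textbf{32} (1969), 17--22.

\bibitem{Rybakowski} K. P. Rybakowski, \emph{The homotopy index and partial differential equations}, Springer, Berlin, 1987.

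\bibitem{Schaefer} H. H. Schaefer, \emph{Topological vector spaces}, Graduate Texts in Mathematics 3, Springer, New York, 1971.

\bibitem{Xin} Y. Xin and B. Hou, \emph{Topologically conjugate classification of diagonal operators}, arXiv:2505.00577.

\end{thebibliography}

\end{document}
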